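\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb N}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\rk{\operatorname{rk}}

\title{The expansion threshold for small classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is small when it has at most $c^n n!$ labelled members on $n$ vertices. We ask how fast the expansion of a class, that is, the density of its minors of depth $r$, may grow before the class can fail to be small. Dvo\v r\'ak and Norine placed the transition between $\exp(r^{1/3-\varepsilon})$ and $\exp(O(\sqrt{r\log r}))$. We locate it exactly. Expansion $\exp(O(\sqrt r))$ forces a class to be small, and even to have only exponentially many unlabelled members, whereas no bound $\exp(\omega(\sqrt r))$ does.
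\end{abstract}

\section{Introduction}

The number of graphs of each order is a basic measure of the complexity of a class of graphs. A class is \emph{small} when it contains at most $c^n n!$ labelled graphs on $n$ vertices, for some constant $c$. Forests and planar graphs form small classes, and Norine, Seymour, Thomas and Wollan \cite{NSTW} proved that so does every proper minor-closed class. Classes of bounded twin-width are also small \cite{TW2}. Sparsity alone is not enough, since the cubic graphs do not form a small class.

The \emph{expansion} of Ne\v set\v ril and Ossona de Mendez \cite{Sparsity} interpolates between these examples. It records, as a function of $r$, the largest density of a minor obtained by contracting sets of radius at most $r$. This function is bounded for a proper minor-closed class and exponential for the cubic graphs. A small class that is closed under subgraphs has finite expansion at every depth \cite{BDSZ}. It is therefore natural to ask which rates of expansion force a class to be small.

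Dvo\v r\'ak and Norine \cite{DN} showed in 2010 that there is a transition between these two rates. Expansion bounded by $c^{r^{1/3-\varepsilon}}$ forces smallness, and expansion bounded by $6\cdot 3^{\sqrt{r\log(r+e)}}$ does not. To our knowledge neither bound has been improved since, so that even the critical exponent, somewhere between $1/3$ and $1/2$, has remained unknown.

\medskip

We determine the threshold up to a constant factor in the exponent. Let $\E_g$ denote the class of all graphs whose expansion is bounded by $g$.

\begin{main}[Theorems~\ref{thm:under} and~\ref{thm:above}]
Let $g:\N\to[2,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\log g(r)=O(\sqrt r)$, then $\E_g$ contains at most $c^n$ non-isomorphic graphs on $n$ vertices, for some constant $c$. In particular $\E_g$ is small.
\item If $\log g(r)/\sqrt r$ tends to infinity, then $\E_g$ is not small. The same holds if this ratio is merely unbounded, provided that $\log g(r)/r$ is nonincreasing for $r\ge1$.
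\end{enumerate}
\end{main}

For example, when $g(r)=2^{1+r^\alpha}$, the class $\E_g$ is small if and only if $\alpha\le 1/2$. Table~\ref{table} compares the theorem with earlier results.

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$g(r)$ & $O(1)$ & $c^{r^{1/3-\varepsilon}}$ & $2^{O(\sqrt r)}$ & $2^{\omega(\sqrt r)}$ & $6\cdot3^{\sqrt{r\log(r+e)}}$\\
\hline
Is $\E_g$ small? & yes \cite{NSTW} & yes \cite{DN} & yes $\dagger$ & no $\dagger$ & no \cite{DN}\\
\hline
\end{tabular}
\caption{\label{table}Expansion and smallness. Entries marked $\dagger$ are proved here.}
\end{table}

Our first step has a parallel in symbolic dynamics. Gangloff and Hellouin de Menibus \cite{GH} attach a rate $f$ to a mixing property of a subshift and show that passing from one dyadic scale to the next costs $O(f(2^k)/2^k)$ in entropy. All scales are thus controlled when $\sum f(n)/n^2$ converges, a condition that goes back to de Bruijn and Erd\H os \cite{dBE}. They also estimate the entropy lost when a sparse set of symbols is erased, by counting preimages. We use the same summability condition and a similar count, with the logarithm of the expansion in the role of $f$. At each scale $r=4^k$ we erase $O(n/r)$ edges, at a cost of $O(f(r)/r)$ in entropy. When $\sum f(r)/r^2$ converges, this reduces the problem to graphs of bounded degree whose balls have controlled size (Theorem~\ref{thm:reduction}).

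The exact position of the threshold comes from a second step, which counts the graphs whose balls of radius $r$ have $2^{O(\sqrt r)}$ vertices (Theorem~\ref{thm:growth}). These two steps prove the first part of the Main Theorem and occupy most of the paper. The second part is a sharper analysis of subdivided cubic graphs, in the spirit of the example of \cite{DN}. All proofs are self-contained.

\section{Definitions}

\subsection{Graphs}

Graphs are finite and simple, and logarithms are in base two. The \textbf{length} of a path or a cycle is its number of edges. The \textbf{ball} of radius $r$ about a vertex is the set of vertices at distance at most $r$ from it. A \textbf{neighbour} of a set $U$ is a vertex outside $U$ that is adjacent to a vertex of $U$. A graph is \textbf{subcubic} if its degrees are at most $3$.

The \textbf{cycle rank} $\rk(G)$ is the least number of edges whose deletion turns $G$ into a forest. It equals $|E(G)|-|V(G)|$ plus the number of components.

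\subsection{Small classes}

Let $\C$ be a class of graphs closed under isomorphism. We write $a_n(\C)$ for the number of its members with vertex set $\{1,\dots,n\}$, and $u_n(\C)$ for the number of isomorphism types among them. Thus $a_n(\C)\le n!\,u_n(\C)$. The class is \textbf{small} if $a_n(\C)\le c^n n!$ for some $c$ and all $n\ge1$. We think of $\frac1n\log u_n(\C)$ as the entropy of $\C$ at order $n$.

We use the following standard estimate. For real numbers $0<m\le N$, a set with at most $N$ elements has at most
\begin{equation}\label{eq:binom}
(eN/m)^m
\end{equation}
subsets of size at most $m$.

\subsection{Expansion with a prescribed rate}

\begin{definition}
A graph $H$ is a \textbf{depth-$r$ minor} of $G$ if there are pairwise disjoint \textbf{branch sets} $B_v\subseteq V(G)$, for $v\in V(H)$, such that each $G[B_v]$ is connected of radius at most $r$, and $G$ has an edge between $B_v$ and $B_w$ whenever $vw\in E(H)$. We let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over the nonempty depth-$r$ minors $H$ of $G$, and we put
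\[\E_g=\{G:\ \nabla_r(G)\le g(r)\text{ for all }r\ge0\}.\]
\end{definition}

The quantity $\nabla_r(G)$ is nondecreasing in $r$, and it does not increase when $G$ is replaced by a subgraph. It is convenient to sample it along powers of four.

\begin{definition}
A nondecreasing function $f$ from the positive integers to $\N$ is \textbf{admissible} if $f(1)\ge7$ and $f(4^{k+1})\ge2f(4^k)$ for all $k\ge0$. Given such a function, we write
\[r_k=4^k,\qquad D_k=2^{f(r_k)}.\]
We let $\A_f$ be the class of graphs $G$ with $\nabla_{2r_k}(G)\le D_k$ for all $k$. We let $\B_f$ be the class of subcubic graphs in which, for all $k$, every ball of radius $r_k$ has at most $D_k^{310}$ vertices.
\end{definition}

We use the following consequences without further mention: $D_{k+1}\ge D_k^2$, $D_k\ge100r_k$, and any $m$ vertices of a graph in $\A_f$ span at most $D_0m$ edges. No attempt has been made to optimize the exponents.

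\subsection{Expansion and the size of balls}

A graph of slow expansion can have very large balls, as stars and binary trees show. However, the large balls are caused by few vertices, which we call \textbf{hubs}.

\begin{proposition}\label{prop:hubs}
Let $f$ be admissible and let $G\in\A_f$ have $n$ vertices. There are vertex sets $X_0\supseteq X_1\supseteq\cdots$, with $X_k=\emptyset$ whenever $D_k\ge n$, such that for every $k$:
\begin{itemize}
\item[\rm(H1)] $|X_k|\le nD_k^{-9}$;
\item[\rm(H2)] every ball of radius $2r_k$ of $G-X_k$ has at most $D_k^{30}$ vertices;
\item[\rm(H3)] every such ball has at most $D_k^3$ neighbours in $X_k$.
\end{itemize}
\end{proposition}

The proof rests on two lemmas. The first builds a dense minor by sampling a system of paths of low congestion, a method also used in \cite{BLR}.

\begin{lemma}\label{lem:balls}
Let $r\ge1$ and $s\ge4r$ be integers, and let $G$ be a graph on $n$ vertices with $\nabla_r(G)\le D$. There is a set $Y$ of at most $32r^{3/2}Dn/\sqrt s$ vertices such that every ball of radius $r$ of $G-Y$ has at most $s$ vertices.
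\end{lemma}

\begin{proof}
We select rooted trees in $G$ one at a time. Each has $s+1$ vertices and depth at most $r$. It contributes $s$ \emph{routes}, namely the paths in the tree from its root to its other vertices; the last vertex of a route is its \emph{end}. The \emph{load} of a vertex is the number of routes so far that contain it, and $Y$ is the current set of vertices of load at least $s$.

While some ball of radius $r$ of $G-Y$ has more than $s$ vertices, we run a breadth-first search in $G-Y$ from its centre, and take the tree on the first $s+1$ vertices found. The root then joins $Y$. Hence the roots are distinct and the process stops, say with $t$ trees. All loads remain below $2s$, and their sum is at most $ts(r+1)$. Thus $|Y|\le2rt$, and it remains to bound $t$.

Put $p=1/(4\sqrt{rs})$. Let $A$ contain each root with probability $p$, and let $B$ contain each vertex of $G$ with probability $p$, all choices being independent. A route with root $v$ and end $w$ is \emph{active} if $v\in A$ and $w\in B$. It is \emph{clean} if it is active and
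\begin{itemize}
\item[(i)] it contains no vertex of $A$ other than $v$, and no vertex of $B$ other than $w$;
\item[(ii)] it meets no active route whose root differs from $v$ and whose end differs from $w$.
\end{itemize}
Given that a route is active, (i) fails with probability at most $2rp\le1/4$, and (ii) fails with probability at most $(r+1)\cdot2s\cdot p^2\le1/4$. The expected number of clean routes is therefore at least $tsp^2/2$.

We turn the clean routes into the edges of a minor. If $v$ is the root of a clean route, let $U_v$ consist of $v$ and the vertices lying on at least two clean routes with root $v$. Since these routes belong to one tree, $U_v$ meets each of them in an initial segment. By (i), this segment does not contain the end of the route. Moreover,
\begin{equation}\label{eq:private}
\text{no vertex of $U_v$ lies on a clean route with a root other than $v$.}
\end{equation}
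For $v$ itself this follows from (i). Any other vertex of $U_v$ lies on two clean routes with root $v$ and distinct ends, and a clean route with another root through this vertex would violate (ii) with one of them.

If $w$ is the end of a clean route, let $W_w$ be the union of the final segments $P\setminus U_v$, where $P$ runs over the clean routes with end $w$ and $v$ is the root of $P$. The sets $U_v$ and $W_w$ induce connected graphs of radius at most $r$. By \eqref{eq:private}, the sets $U_v$ are disjoint from each other and from the sets $W_w$. If $z\in W_w\cap W_{w'}$ with $w\ne w'$, then by (ii) the two routes that put $z$ in these sets have the same root $v$. This gives $z\in U_v$, which is impossible.

Each clean route provides an edge between $U_v$ and $W_w$, and different routes give different pairs $(v,w)$. So the number of clean routes is at most $D(|A|+|B|)$. Taking expectations yields $tsp^2/2\le2pnD$, that is, $t\le16Dn\sqrt{r/s}$.
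\end{proof}

The second lemma is the closure lemma of Drange et al.\ \cite{Drange}. We include its short proof.

\begin{lemma}\label{lem:closure}
Let $r,D\ge1$ be integers, let $\nabla_r(G)\le D$, and let $Y\subseteq V(G)$. There is a set $X\supseteq Y$ with $|X|\le(1+2D(r+1))|Y|$ such that every ball of radius $r$ of $G-X$ has at most $4D^2(r+1)$ neighbours in $X$.
\end{lemma}

\begin{proof}
We maintain a family of disjoint \emph{blocks} with union $X$, starting with the singletons of $Y$. Suppose that the ball of radius $r$ about $u$ in $G-X$ has neighbours in $2D$ different blocks. For each of these $2D$ blocks, choose a path of length at most $r$ in $G-X$ from $u$ to a neighbour of the block. Make the union of these paths a new block. It has radius at most $r$ and at most $2D(r+1)$ vertices.

After $t$ steps the blocks are the branch sets of a depth-$r$ minor with $|Y|+t$ vertices and at least $2Dt$ edges, so $t\le|Y|$. When the process stops, each ball has neighbours in fewer than $2D$ blocks.
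\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
When $D_k\ge n$, the empty set satisfies (H1)--(H3). We define the other sets by downward induction. Lemma~\ref{lem:balls}, with $r=2r_k$ and $s=D_k^{30}$, gives a set $Y_k$ with
\[|Y_k|\le32(2r_k)^{3/2}nD_k^{-14}\le nD_k^{-12}.\]
We also have $|X_{k+1}|\le nD_k^{-18}$. Let $X_k$ be given by Lemma~\ref{lem:closure}, applied to $Y_k\cup X_{k+1}$ with $r=2r_k$ and $D=D_k$. Then $|X_k|\le D_k^2\cdot2nD_k^{-12}\le nD_k^{-9}$. Property (H2) holds because $X_k\supseteq Y_k$, and (H3) holds because $4D_k^2(2r_k+1)\le D_k^3$.
\end{proof}

\section{Counting graphs of bounded expansion}

This section has three parts.
\begin{itemize}
\item Section~\ref{sec:art} recalls the earlier results and explains the gap between them.
\item Section~\ref{sec:under} proves that $\E_g$ is small when $\log g(r)=O(\sqrt r)$.
\item Section~\ref{sec:above} constructs too many graphs in $\E_g$ when $g$ grows faster.
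\end{itemize}

\subsection{State of the art}\label{sec:art}

The results quoted here are not used in our proofs.

\begin{theorem}[\cite{NSTW}]
Every proper minor-closed class of graphs is small.
\end{theorem}

\begin{theorem}[\cite{DN}]
For all constants $c,\varepsilon>0$, the class $\E_g$ with $g(r)=c^{r^{1/3-\varepsilon}}$ is small. The class $\E_g$ with $g(r)=6\cdot3^{\sqrt{r\log(r+e)}}$ is not small.
\end{theorem}

The positive part of the second theorem is proved by cutting a graph recursively along the separators that slow expansion provides \cite{PRS,Sparsity}. Informally, let $r$ be the depth at which $g$ reaches a small power of $n$. A separator then has about $n\log n/r$ vertices, each of which takes $\log n$ bits to record, and there are about $\log n$ levels of recursion. A linear total requires $r$ to be of order at least $\log^3n$, which accounts for the exponent $1/3$. Our proof does not use separators.

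\subsection{Under the threshold}\label{sec:under}

\begin{theorem}\label{thm:under}
Let $g:\N\to[2,\infty)$ satisfy $\log g(r)=O(\sqrt r)$. There is a constant $c$ such that $u_n(\E_g)\le c^n$ for all $n\ge1$.
\end{theorem}

We deduce it from the next two statements.

\begin{theorem}\label{thm:reduction}
Let $f$ be admissible, with $\sum_r f(r)/r^2<\infty$. There is a constant $c$ such that, for all $n\ge1$,
\[u_n(\A_f)\le c^n\sum_{m\le cn}u_m(\B_f).\]
\end{theorem}

For an integer $C\ge1$, let $\G_C$ be the class of graphs in which, for all $r\ge1$, every ball of radius $r$ has at most $2^{C\sqrt r}$ vertices.

\begin{theorem}\label{thm:growth}
For every $C$ there is a constant $c$ such that $u_n(\G_C)\le c^n$ for all $n\ge1$.
\end{theorem}

\subsubsection{Outline of the proofs}

For Theorem~\ref{thm:reduction}, we visit the scales $r_k$ in increasing order. At scale $r_k$ we erase edges at the hubs $X_k$ until, with few exceptions, the remaining ones are far apart. Few edges are erased, and there are few ways to put them back. Afterwards a short path cannot pass through two hubs without using an exceptional edge. Subdividing the exceptional edges and replacing each vertex by a path then produces a graph in $\B_f$.

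For Theorem~\ref{thm:growth}, we delete edges until a spanning forest remains. An edge that closes a cycle of length $O(\ell^2)$ can be recorded with $O(\ell)$ bits. We choose the order of deletion so that each such edge has a private set of $\ell$ edges to pay for these bits.

\subsubsection{Thinning the edges at the hubs}\label{sec:thin}

Fix an admissible $f$, a graph $G\in\A_f$ on $n$ vertices, and sets $X_k$ as in Proposition~\ref{prop:hubs}. Properties (H2) and (H3) are inherited by the spanning subgraphs of $G$. We define spanning subgraphs $G=G_0\supseteq G_1\supseteq\cdots$.

Suppose that $G_k$ is defined. A \textbf{$k$-link} is an edge $uh$ of $G_k$ with $u\notin X_k$ and $h\in X_k$. We call $u$ its \textbf{foot} and $h$ its \textbf{head}. Two $k$-links are \textbf{close} if their feet are at distance at most $r_k$ in $G_k-X_k$. Let $\Gamma_k$ be the graph on $X_k$ in which two distinct vertices are adjacent when they are the heads of close $k$-links.

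\begin{lemma}\label{lem:gamma}
Every set $W\subseteq X_k$ spans at most $D_k^7|W|$ edges of $\Gamma_k$.
\end{lemma}

\begin{proof}
For each edge $e=hh'$ of $\Gamma_k[W]$, choose a path $Q_e$ of length at most $r_k$ in $G_k-X_k$ from a neighbour of $h$ to a neighbour of $h'$. If $Q_{e'}$ meets $Q_e$, then it lies in the ball of radius $2r_k$ of $G_k-X_k$ about the first vertex of $Q_e$. Both ends of $e'$ are then neighbours of this ball. By (H3), this happens for at most $D_k^6$ edges $e'$, including $e$.

We can therefore select a fraction at least $D_k^{-6}$ of the edges whose paths are pairwise disjoint. Adding each selected path $Q_e$ to the branch set of one end of $e$ shows that the selected edges form a depth-$(r_k+1)$ minor of $G$ on $W$. So there are at most $D_k|W|$ of them.
\end{proof}

By repeatedly removing a vertex of minimum degree, we can order $X_k$ so that each vertex has at most $2D_k^7$ later neighbours in $\Gamma_k$. We now choose two sets of $k$-links.
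\begin{itemize}
\item Scan the $k$-links in the order of their heads, breaking ties arbitrarily. Put a link in $S_k$ if it is close to no link already in $S_k$.
\item For each edge $hh'$ of $\Gamma_k$, put in $R_k$ two close links with heads $h$ and $h'$.
\end{itemize}
The graph $G_{k+1}$ is obtained from $G_k$ by erasing the $k$-links outside $S_k\cup R_k$. In particular $G_{k+1}-X_k=G_k-X_k$. Nothing is erased once $D_k\ge n$, and we denote the final graph by $G^*$.

By Lemma~\ref{lem:gamma} and (H1), the quantities $|E(\Gamma_k)|$ and $|R_k|+|E(G[X_k])|$ are at most $3D_k^7|X_k|\le3nD_k^{-2}$. Hence
\begin{equation}\label{eq:few}
|E(\Gamma_k)|\le n/r_k^2,\qquad |R_k|+|E(G[X_k])|\le n/r_k^2.
\end{equation}

\begin{lemma}\label{lem:erased}
At most $D_0n/r_k$ edges are erased in passing from $G_k$ to $G_{k+1}$.
\end{lemma}

\begin{proof}
For $k=0$ this holds because $|E(G)|\le D_0n$. Let $k\ge1$, and let $uh$ be an erased $k$-link with foot $u$. Note that $h\in X_k\subseteq X_{k-1}$. If $u\in X_{k-1}$, then $uh$ is an edge of $G[X_{k-1}]$. Otherwise $uh$ is a $(k-1)$-link that survived the previous step, so it lies in $R_{k-1}$ or in $S_{k-1}$.

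Suppose that $uh\in S_{k-1}$, and let $K$ be the component of $u$ in $G_k-X_{k-1}=G_{k-1}-X_{k-1}$. If $uh$ were the only edge of $G_k$ leaving $K$, then $K$ would be a component of $G_k-X_k$ carrying a single $k$-link. This link would be close to no other, and it would not be erased. So a second link of $S_{k-1}\cup R_{k-1}$ has its foot in $K$. There are two cases.
\begin{itemize}
\item The component $K$ contains the foot of another link of $S_{k-1}$. That foot is at distance more than $r_{k-1}$ from $u$. Hence the ball of radius $\lfloor r_{k-1}/2\rfloor$ about $u$ in $K$ has more than $r_{k-1}/2$ vertices. These balls are disjoint for distinct links of $S_{k-1}$, so this case concerns at most $2n/r_{k-1}$ links.
\item The link $uh$ is the only link of $S_{k-1}$ with a foot in $K$. Then $K$ contains the foot of a link of $R_{k-1}$, so this case concerns at most $|R_{k-1}|$ links.
\end{itemize}
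By \eqref{eq:few}, the number of erased edges is at most
\[|E(G[X_{k-1}])|+2|R_{k-1}|+\frac{2n}{r_{k-1}}\le\frac{4n}{r_{k-1}}\le\frac{D_0n}{r_k}.\qedhere\]
\end{proof}

\subsubsection{The entropy lost at one scale}

The next lemma is the counterpart, for graphs, of the count of preimages in \cite{GH}.

\begin{lemma}\label{lem:fibre}
Fix $k$ and a graph $H$ on a set of $n$ vertices. As $G$ ranges over the members of $\A_f$ on this set, and all choices in the construction vary, at most
\[2^{13D_0\,n\,f(r_k)/r_k}\]
graphs $G_k$ lead to $G_{k+1}=H$.
\end{lemma}

\begin{proof}
We first specify $X_k$. It has at most $n/r_k$ elements, so by \eqref{eq:binom} there are at most $(er_k)^{n/r_k}\le D_k^{n/r_k}$ possibilities.

The graph $\Gamma_k$ is now determined. Indeed $H-X_k=G_k-X_k$ and $R_k\subseteq E(H)\subseteq E(G_k)$, so the definition of $\Gamma_k$ gives the same result in $H$ as in $G_k$. We next specify, for each edge of $\Gamma_k$, which of its ends comes later in the order. By \eqref{eq:few} there are at most $2^{n/r_k}$ possibilities.

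Let $uh$ be an erased link. It is close to a link $u'h'\in S_k$ that was scanned before it. So $h'$ is a neighbour, in $H$, of the ball of radius $r_k$ about $u$ in $H-X_k$. Furthermore, $h$ is either $h'$ or a later neighbour of $h'$ in $\Gamma_k$. Given $u$, this leaves at most $D_k^3(1+2D_k^7)\le D_k^{11}$ candidates for $h$.

The erased edges thus belong to a known set of at most $nD_k^{11}$ pairs. By Lemma~\ref{lem:erased} and \eqref{eq:binom}, they can be chosen in at most
\[\bigl(er_kD_k^{11}/D_0\bigr)^{D_0n/r_k}\le D_k^{12D_0n/r_k}\]
ways. The product of the three bounds is at most $D_k^{13D_0n/r_k}$.
\end{proof}

\subsubsection{Splitting the hubs}

\begin{lemma}\label{lem:split}
The graph $G^*$ can be obtained by contracting edges in a graph $G'\in\B_f$ with at most $3D_0n$ vertices.
\end{lemma}

\begin{proof}
Call an edge of $G^*$ \emph{$k$-exceptional} if it lies in $R_k$ or has both ends in $X_k$. If an edge is $k$-exceptional for some $k$, subdivide it with $r_k$ new vertices, for the largest such $k$. By \eqref{eq:few}, this adds at most $\sum_k n/r_k\le2n$ vertices. Then replace each original vertex $v$ by a path $P_v$ with $\deg_{G^*}(v)+1$ vertices, and attach the edges at $v$ to distinct vertices of $P_v$. The resulting graph $G'$ is subcubic and contracts to $G^*$. It has at most $2D_0n+3n\le3D_0n$ vertices.

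Fix $k$. We must bound the balls of radius $r_k$ of $G'$. Call an edge of $G^*$ \emph{long} if it received at least $r_k$ subdivision vertices. Every $k$-exceptional edge is long. Since $G^*\subseteq G_{k+1}$, an edge that is not long either avoids $X_k$ or belongs to $S_k$. We partition $V(G')$ into \emph{zones}:
\begin{itemize}
\item one \emph{long zone} for each long edge, formed by its subdivision vertices;
\item one \emph{hub zone} $P_h$ for each $h\in X_k$;
\item the set $Z$ of all remaining vertices.
\end{itemize}

We claim that in the graph induced by a zone, balls of radius $r_k$ have at most $D_k^{61}$ vertices. This is clear for long zones and hub zones, which induce paths. Define $\pi:Z\to V(G)\setminus X_k$ by sending $P_v$ to $v$, and the subdivision vertices of an edge that is not long to one fixed end of that edge outside $X_k$. Adjacent vertices of $Z$ have images that are equal or adjacent in $G^*-X_k$. By (H2) and (H3), a vertex $v\notin X_k$ satisfies $\deg_{G^*}(v)+1\le2D_k^{30}$. Hence $|\pi^{-1}(v)|\le2D_k^{30}r_k\le D_k^{31}$, and the claim follows from (H2).

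Now let $Q$ be a path of length at most $r_k$ in $G'$. Cut it into maximal segments that each lie in one zone. The path is too short to cross a long zone, so only its first and last segments can lie in long zones. Distinct hub zones are not adjacent, because edges inside $X_k$ are long.

Suppose that two segments in hub zones were separated by a segment in $Z$. Then $Q$ would enter and leave this middle segment along two distinct links of $S_k$. The image of the segment under $\pi$ would join their feet by a walk of length at most $r_k$ in $G^*-X_k\subseteq G_k-X_k$. This is impossible, as distinct links of $S_k$ are not close.

Therefore $Q$ has at most one segment in a hub zone, at most two in $Z$, and at most five in all. Since $G'$ is subcubic, a ball of radius $r_k$ of $G'$ has at most $\sum_{i=1}^5(3D_k^{61})^i\le D_k^{310}$ vertices.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:reduction}}

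A subcubic graph with at most $3D_0n$ vertices has at most $5D_0n$ edges. By Lemma~\ref{lem:split}, the number of isomorphism types of graphs $G^*$ is therefore at most
\[2^{5D_0n}\sum_{m\le3D_0n}u_m(\B_f).\]
Fix one representative of each type. Any $G\in\A_f$ on $n$ vertices can be relabelled, together with all the choices made for it, so that $G^*$ is one of these representatives. We apply Lemma~\ref{lem:fibre} at each scale, from the last to the first. The number of graphs $G$ leading to a given representative is at most $2^{13D_0\Sigma n}$, where
\[\Sigma=\sum_{k\ge0}\frac{f(4^k)}{4^k}.\]
As in \cite{GH}, this series is controlled by condensation. Since $f$ is nondecreasing,
\[\sum_{r=4^k}^{4^{k+1}-1}\frac{f(r)}{r^2}\ge\frac3{16}\cdot\frac{f(4^k)}{4^k},\]
so $\Sigma$ is finite. The theorem follows. \qed

\subsubsection{Long ears on short cycles}

We turn to Theorem~\ref{thm:growth}. Fix $C$, and note that $\G_C$ is closed under subgraphs. The first lemma is a form of the Moore bound (compare \cite{AHL}).

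\begin{lemma}\label{lem:girth}
Let $r\ge C^2$ be an integer. If $H\in\G_C$ has no cycle of length at most $2r+1$, then $\rk(H)\le C|V(H)|/\sqrt r$.
\end{lemma}

\begin{proof}
Choose a vertex, and let $b_i$ be the size of the ball of radius $i$ about it. We have $b_0=1$ and $b_r\le2^{C\sqrt r}$. So for some $i<r$,
\[b_{i+1}\le2^{C/\sqrt r}\,b_i\le(1+C/\sqrt r)\,b_i.\]
The ball of radius $i+1$ induces a tree. Hence exactly $b_{i+1}-b_i\le Cb_i/\sqrt r$ edges leave the ball of radius $i$. Delete these edges, set aside the tree induced by this ball, and repeat in the rest of the graph. In the end only trees remain, and at most $C|V(H)|/\sqrt r$ edges have been deleted.
\end{proof}

Let $H$ have minimum degree at least $2$. Its \textbf{ears} are the classes of the equivalence relation on $E(H)$ generated by sharing a vertex of degree $2$. An ear is either a cycle, or a path whose ends have degree at least $3$ and whose inner vertices have degree $2$. A cycle that contains one edge of an ear contains the whole ear.

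Lemma~\ref{lem:girth} provides short cycles. The next lemma, which is the source of the exponent $1/2$, provides a cycle that is short compared with one of its own ears. Put $L=432C^2=3(12C)^2$.

\begin{lemma}\label{lem:ear}
Let $H\in\G_C$ be nonempty with minimum degree at least $2$. For some $\ell\ge1$, an ear of length $\ell$ lies on a cycle of length at most $L\ell^2$.
\end{lemma}

\begin{proof}
Suppose not. Then no ear is a cycle. If $H$ has $m$ ears, it has at most $2m/3$ vertices of degree at least $3$, and so
\begin{equation}\label{eq:rank}
\rk(H)>m-\tfrac23m=\tfrac13m.
\end{equation}

Let $m_k$ be the number of ears with length in $[2^k,2^{k+1})$. Let $H_k$ be the union of the ears of length less than $2^{k+1}$, so that $H_{-1}$ is empty. For $k\ge0$, obtain $H_k'$ from $H_k$ by deleting $\rk(H_{k-1})$ edges of $H_{k-1}$ that turn $H_{k-1}$ into a forest. Then
\[\rk(H_k')\ge\rk(H_k)-\rk(H_{k-1}).\]
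Every cycle of $H_k'$ contains an ear of length at least $2^k$. By assumption, its length exceeds $L4^k=3r\ge2r+1$, where $r=(12C)^24^k$. Lemma~\ref{lem:girth} gives
\[\rk(H_k)-\rk(H_{k-1})\le\frac{|V(H_k)|}{12\cdot2^k}\le\frac1{12}\sum_{j\le k}m_j2^{j+1-k}.\]
Summing over $k$, we obtain $\rk(H)\le\frac1{12}\sum_j4m_j=\frac13m$. This contradicts \eqref{eq:rank}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:growth}}

Let $G\in\G_C$ have $n$ vertices. Its degrees are less than $2^C$, so it has at most $2^Cn$ edges. We describe $G$ by a forest together with a word of length $O(n)$.

\begin{description}
\item[Choice of the forest.]
While the current graph has a cycle, consider its $2$-core, the largest subgraph of minimum degree at least $2$. By Lemma~\ref{lem:ear}, the $2$-core has an ear of some length $\ell$ on a cycle of length at most $L\ell^2$. Delete one edge $e$ of this ear and put $\ell(e)=\ell$. The process ends with a spanning forest $T$ of $G$.

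The $2$-core only shrinks during the process. Once $e$ is deleted, the other edges of its ear leave the $2$-core. The chosen ears are thus pairwise edge-disjoint, and
\begin{equation}\label{eq:budget}
\sum_e\ell(e)\le|E(G)|\le2^Cn,
\end{equation}
where the sum is over the deleted edges. Moreover, the ends of $e$ are joined by a path of length less than $L\ell(e)^2$, each edge of which lies in $T$ or is deleted after $e$.

\item[Names of the deleted edges.]
Two deleted edges $e,e'$ \emph{conflict} if $\ell(e)=\ell(e')=\ell$ and an end of $e$ is at distance at most $L\ell^2$ in $G$ from an end of $e'$. Since $\sqrt L\le21C$, the number of edges in conflict with $e$ is at most
\[2\cdot2^{21C^2\ell}\cdot2^C<2^{24C^2\ell}.\]
We can therefore give each deleted edge $e$, greedily, a binary \emph{name} of length $24C^2\ell(e)$, so that conflicting edges have different names. We write the name of each deleted edge on both of its ends.

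\item[Reconstruction.]
Start from $T$ and apply the following rule as long as possible. If two distinct non-adjacent vertices carry a common name of length $24C^2\ell$, and are at distance at most $L\ell^2$ in the current graph, join them.

The rule only adds edges of $G$. Indeed, by induction the current graph is a subgraph of $G$, so the two vertices are at distance at most $L\ell^2$ in $G$. They received their common name from the same edge, since two different edges would conflict.

The rule also restores every deleted edge. Otherwise, among the edges still missing at the end, let $e$ be the one deleted last. The short path between the ends of $e$ is present, so the rule applies to them, a contradiction.

\item[Counting.]
The isomorphism type of $G$ is thus determined by $T$ and the names written on its vertices. There are at most $4^n$ unlabelled forests on $n$ vertices. Fix a representative of each, with an order on its vertices. List the names vertex by vertex, with a comma after each name and a semicolon after each vertex. By \eqref{eq:budget}, this is a word on four letters of length at most
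\[n+2\sum_e\bigl(24C^2\ell(e)+1\bigr)\le\bigl(1+50C^22^C\bigr)n.\]
Hence $u_n(\G_C)\le c^n$ for a constant $c$ depending only on $C$. \qed
\end{description}

\subsubsection{Proof of Theorem~\ref{thm:under}}

Choose an integer $A\ge7$ such that $\log g(2r)\le A\sqrt r$ for all $r\ge1$, and put $f(r)=A\lceil\sqrt r\,\rceil$. Then $f(4^k)=A2^k$, so $f$ is admissible. Furthermore $\sum f(r)/r^2<\infty$ and $\E_g\subseteq\A_f$.

Given $r\ge1$, the least $k$ with $4^k\ge r$ satisfies $2^k\le2\sqrt r$. In a graph of $\B_f$, a ball of radius $r$ therefore has at most $2^{620A\sqrt r}$ vertices. So $\B_f\subseteq\G_{620A}$, and Theorems~\ref{thm:reduction} and~\ref{thm:growth} give $u_n(\E_g)\le2^{O(n)}$. \qed

\subsection{Above the threshold}\label{sec:above}

\begin{theorem}\label{thm:above}
Let $g:\N\to[2,\infty)$ be nondecreasing. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $\log g(r)/\sqrt r$ tends to infinity;
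\item[\rm(b)] $\log g(r)/\sqrt r$ is unbounded, and $\log g(r)/r$ is nonincreasing for $r\ge1$.
\end{itemize}
Then the subcubic graphs of $\E_g$ do not form a small class.
\end{theorem}

We use the hypotheses only through the next lemma.

\begin{lemma}\label{lem:profile}
Under {\rm(a)} or {\rm(b)}, for every $A\ge1$ there are an integer $\ell\ge1$ and a real $J\ge A\ell$ such that
\[\log g(r)\ge\min(r/\ell,\,J)\qquad\text{for all }r\ge1.\]
\end{lemma}

\begin{proof}
Under (a), choose $\ell$ such that $\log g(r)\ge\sqrt{Ar}$ for $r\ge\ell$, and put $J=A\ell$. For $r\ge\ell$ we have $\min(r/\ell,J)\le\sqrt{Jr/\ell}=\sqrt{Ar}$. For $r<\ell$ we have $r/\ell<1\le\log g(r)$.

Under (b), choose $R\ge1$ such that $J=\log g(R)$ is at least $2A\sqrt R$, and put $\ell=\lceil R/J\rceil$. Then $A\ell\le AR/J+A\le J$. For $r\le R$ we have $\log g(r)\ge rJ/R\ge r/\ell$. For $r\ge R$ we have $\log g(r)\ge J$.
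\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $A\ge8$, and take $\ell$ and $J$ from Lemma~\ref{lem:profile}. Put $p=\lfloor2^{J-1}\rfloor$. For a permutation $\sigma$ of $\{1,\dots,p\}$, let $H_\sigma$ be the cubic multigraph formed by the cycle $1,2,\dots,2p$ and the edges $\{i,p+\sigma(i)\}$. Let $G_\sigma$ be obtained by replacing each edge of $H_\sigma$ with a path of length $4\ell$. This is a simple subcubic graph. Its number $n$ of vertices does not depend on $\sigma$, and $n\le12p\ell$.

\begin{description}
\item[Expansion.]
Consider a branch set of radius at most $r$ in $G_\sigma$, and suppose that it contains $t$ vertices of degree $3$. Since it is connected, at most $t+2$ edges leave it. These $t$ vertices are pairwise at distance at most $d=\lfloor r/(2\ell)\rfloor$ in $H_\sigma$. Hence $t\le3\cdot2^d-2$, and also $t\le2p$. It follows that
\[\nabla_r(G_\sigma)\le\min\bigl(\tfrac32\cdot2^d,\ p+1\bigr).\]
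If $d=0$, this is at most $3/2\le g(r)$. If $d\ge1$, then $\frac32\cdot2^d\le2^{2d}\le2^{r/\ell}$ and $p+1\le2^J$, so it is again at most $g(r)$. Thus $G_\sigma\in\E_g$.

\item[Counting.]
There are $p!\,n!$ pairs consisting of a permutation $\sigma$ and a bijective labelling of $V(G_\sigma)$ by $\{1,\dots,n\}$. Given the resulting labelled graph, the pair is determined by the position of the vertex $1$ of $H_\sigma$ and by the $2p$ successive choices of edge that trace the cycle $1,2,\dots,2p$. So each labelled graph arises at most $2p\cdot9^p$ times. Let $\C$ be the class of subcubic graphs in $\E_g$. Then
\[\frac{a_n(\C)}{n!}\ge\frac{p!}{2p\cdot9^p}\ge\Bigl(\frac p{50}\Bigr)^p.\]
Since $p\ge2^{J-2}$ and $J\ge A\ell\ge8$, we obtain
\[\frac1n\log\frac{a_n(\C)}{n!}\ge\frac{J-8}{12\ell}\ge\frac{A-8}{12}.\]
As $A$ is arbitrary, $\C$ is not small.\qedhere
\end{description}
\end{proof}

\section{Conclusion}

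We have shown that the rate $\exp(\Theta(\sqrt r))$ separates the bounds on expansion that force a class to be small from those that do not. Three questions remain.
\begin{itemize}
\item The Main Theorem decides every $g$ for which $\log g(r)/r$ is nonincreasing. It does not cover irregular functions for which $\log g(r)/\sqrt r$ is unbounded but does not tend to infinity. Is there a simple criterion valid for all nondecreasing $g$?
\item The method of \cite{DN} applies to any class with sufficiently small separators. What is the exact threshold, in terms of the size of separators, for a class closed under subgraphs to be small?
\item Bounded twin-width implies smallness \cite{TW2}. Does $\E_g$ have bounded twin-width whenever $\log g(r)=O(\sqrt r)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18 (2002), 53--57.

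\bibitem{BLR} P.~Biswal, J.~R.~Lee and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57 (2010).

\bibitem{BDSZ} \'E.~Bonnet, J.~Duron, J.~Sylvester and V.~Zamaraev. Adjacency labeling schemes for small classes. \emph{Proc. ITCS} (2025).

\bibitem{TW2} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e and R.~Watrigant. Twin-width II: small classes. \emph{Combinatorial Theory} 2 (2022).

\bibitem{dBE} N.~G.~de~Bruijn and P.~Erd\H os. Some linear and some quadratic recursion formulas II. \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{Drange} P.~G.~Drange, M.~Dregi, F.~V.~Fomin, S.~Kreutzer, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, F.~Reidl, F.~S\'anchez Villaamil, S.~Saurabh, S.~Siebertz and S.~Sikdar. Kernelization and sparseness: the case of dominating set. \emph{Proc. STACS} (2016).

\bibitem{DN} Z.~Dvo\v r\'ak and S.~Norine. Small graph classes and bounded expansion. \emph{J. Combin. Theory Ser. B} 100 (2010), 171--175.

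\bibitem{GH} S.~Gangloff and B.~Hellouin de Menibus. Effect of quantified irreducibility on the computability of subshift entropy. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 1975--2000.

\bibitem{Sparsity} J.~Ne\v set\v ril and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{NSTW} S.~Norine, P.~Seymour, R.~Thomas and P.~Wollan. Proper minor-closed families are small. \emph{J. Combin. Theory Ser. B} 96 (2006), 754--757.

\bibitem{PRS} S.~Plotkin, S.~Rao and W.~D.~Smith. Shallow excluded minors and improved graph decompositions. \emph{Proc. SODA} (1994), 462--470.

\end{thebibliography}

\end{document}
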